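\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Moves $3\to 3$ and triangulations of four-dimensional manifolds:
existence of a common enlargement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\be{\begin{equation}}
\def\ee{\end{equation}}

\def\lk{\mathop{\rm lk}\nolimits}
\def\st{\mathop{\rm st}\nolimits}

\newtheorem{theorem}{Theorem}

\begin{document}
\maketitle

\begin{abstract}
We prove that any two triangulations of a closed piecewise-linear
four-manifold can be turned into isomorphic simplicial complexes by the moves
$1\to5$, $2\to4$ and $3\to3$ alone. Thus they are joined by a sequence of
Pachner moves in which all the moves that increase the number of simplices
precede all those that decrease it, and the classes of triangulations modulo
moves $3\to3$ form a directed set. In every dimension $n\ge3$, we prove the
same for the moves that delete no vertex and no edge.
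\end{abstract}


\section{Introduction}

The subject of this work is the place of moves $3\to3$ among all re-buildings
of a triangulated four-dimensional manifold. In paper~\cite{I}, Korepanov
built from Euclidean geometric values a quantity preserved by these moves. He
argued that they deserve a study of their own, much as the Yang--Baxter
equation is studied apart from the other Reidemeister moves. The moves
$2\leftrightarrow4$ and $1\leftrightarrow5$ were then treated in
\cite{II,III} by separate calculations. Behind any construction of this kind
lies a question about the triangulations themselves: how are their classes
modulo moves $3\to3$ arranged within one piecewise-linear (PL) manifold?
The classes can be very small. In a barycentric subdivision every triangle
lies in an even number of 4-simplices, so no move $3\to3$ is possible.
Pachner's theorem~\cite{pachner91} connects any two classes, but by a path
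along which the number of simplices may rise and fall any number of times.

We prove that one rise and one fall are enough. {\em Any two triangulations
of a closed PL four-manifold become isomorphic after suitable moves
$1\to5$, $2\to4$ and $3\to3$ are applied to each of them}, all the
intermediate triangulations being simplicial complexes. The proof works in any
dimension $n\ge3$, where it gives a sequence of Pachner moves along which the
one-dimensional skeleton first only grows and then only shrinks.

Statements of this type are known in lower dimensions. For surfaces there is
Negami's theorem on diagonal flips~\cite{negami}. In dimension three,
Makovetskii~\cite{makovetskii} ordered the moves on special spines, and Burton
and He~\cite{BH} joined one-vertex triangulations by moves $2\to3$ followed by
moves $2\to0$. Both results concern generalized triangulations and use a move
that is not one of Pachner's. Coward~\cite{coward} ordered the Reidemeister
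moves. In all dimensions, Adiprasito and Pak~\cite{AP} proved Alexander's
conjecture that two triangulations have a common {\em stellar\/} subdivision.
This does not give our statement, because the stellar subdivision of an edge
deletes that edge; in dimension four it needs a move $4\to2$. We do not use
these results. The idea of dragging a thin ``tail'' through a sequence of moves
is in the spirit of \cite{coward}, and the relation between moves and
shellings, on which we rely throughout, is due to Pachner (see
also~\cite{lickorish}).

The paper is arranged as follows. Section~\ref{sec local} collects the local
formulas which turn a shelling of a ball into a sequence of moves. In
Section~\ref{sec balls} we show that a shellable ball can be enlarged so that
it also becomes an enlargement of the cone over its boundary. In
Section~\ref{sec global} we pass to the global case and carry one move through
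an arbitrary sequence of others, keeping the discrepancy inside such a ball.
Section~\ref{sec main} contains the main theorem and its consequences for
invariants of moves $3\to3$. In Section~\ref{sec discussion} we discuss what
remains open.

\section{The local formulas}
\label{sec local}

Let $n\ge3$. A {\em triangulation\/} is a finite simplicial complex that is a
closed combinatorial $n$-manifold; balls and spheres are combinatorial as well.
We identify a simplex $\sigma$ with its set of vertices, denote their number by
$|\sigma|$, and write $\sigma\cup v$ and $\sigma-v$ for adding and removing a
vertex. The letter $\sigma$ also denotes the complex of all faces of the
simplex, and $\partial\sigma$ that of its proper faces, so that
$\partial v=\{\varnothing\}$. The symbols $*$, $\st$ and $\lk$ stand for the
join, the closed star and the link. A {\em facet\/} is a maximal simplex. A
simplex of a ball is {\em interior\/} if it is not in the boundary. By
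$K\setminus x$ we mean the complex of simplices of $K$ that do not contain the
vertex~$x$.

Let $\sigma$ and $\tau$ be disjoint nonempty sets with $|\sigma|+|\tau|=n+2$,
such that $\tau\in K$, $\lk\tau=\partial\sigma$ and $\sigma\notin K$. The
{\em move\/} $(\sigma,\tau)$ is the replacement
\be
\tau*\partial\sigma\;\longrightarrow\;\partial\tau*\sigma .
\label{move}
\ee
It has type $|\sigma|\to|\tau|$. It deletes exactly the simplices containing
$\tau$ and creates exactly those containing $\sigma$, and its inverse is
$(\tau,\sigma)$. We call it {\em ascending\/} if $|\tau|\ge3$, that is, if it
deletes no vertex and no edge. For $n=4$ the ascending moves are $1\to5$,
$2\to4$ and $3\to3$. We write $K\le K'$, and call $K'$ an {\em enlargement\/}
of $K$, if $K'$ is obtained from $K$ by a sequence, possibly empty, of
ascending moves.

Let $Z$ be a ball, and let $A\subset Z$ be either a ball of the same dimension
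or the void complex. A {\em shelling of $Z$ over $A$\/} is an ordering
$Q_1,\ldots,Q_p$ of the facets not in $A$ with the following property. Put
$Z_i=A\cup Q_1\cup\cdots\cup Q_i$. Then the faces of $Q_i$ that are not in
$Z_{i-1}$ are exactly those containing a certain face $\beta_i$. We call
$\beta_i$ the {\em new face\/} of $Q_i$ and put $\alpha_i=Q_i-\beta_i$. If $A$
is void, then $\beta_1=\varnothing$ and $Z$ is called {\em shellable}. As is
well known, every $Z_i$ with $i\ge1$ is a ball, $\alpha_i$ is an interior
simplex of $Z_i$, and $\partial Z_{i-1}$ is obtained from $\partial Z_i$ by
replacing $\beta_i*\partial\alpha_i$ with $\partial\beta_i*\alpha_i$.

We need two theorems of Pachner \cite{pachner87,pachner91}.
\begin{itemize}
\item[(P1)] Two triangulations are PL homeomorphic if and only if a sequence of
moves turns one of them into a complex isomorphic to the other.
\item[(P2)] Every combinatorial sphere is the boundary of a shellable ball.
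\end{itemize}

The {\em stellar subdivision\/} of a complex at a simplex $\rho$, $|\rho|\ge2$,
replaces $\rho*\lk\rho$ with $O*\partial\rho*\lk\rho$, where $O$ is a new
vertex. We denote it by the superscript~$\rho$, and put $A^\rho=A$ if
$\rho\notin A$. The two theorems of this Section are standard. We prove them
because the explicit formulas will be needed.

\begin{theorem}
\label{th stellar}
If $Z$ has a shelling over $A$, then $Z^\rho$ has a shelling over $A^\rho$.
\end{theorem}

{\it Proof}. The facets not containing $\rho$ keep their places and their new
faces. A facet $Q\supset\rho$ with new face $\beta$ is replaced by the facets
$O\cup(Q-u)$, $u\in\rho$. We list first those with $u\in\beta$, and then the
rest. Let $U$ be the set of vertices of $\rho$ listed before~$u$. A face of
$O\cup(Q-u)$ has not appeared earlier if and only if it contains $U$ and the
smallest face of $Q$ carrying it contains~$\beta$. Hence the new face is
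$O\cup(\beta-\rho)\cup U$ if $u\in\beta$, and $\beta\cup U$ otherwise.

\begin{theorem}
\label{th cone}
Let $K$ be a triangulation.

{\rm(a)} Let $\lambda\in K$, $1\le|\lambda|\le n$. There is a shellable ball
$Z$ with $\partial Z=\lk\lambda$ such that every interior simplex of $Z$
contains a vertex not in $K$. The star $\lambda*\partial Z$ is turned into
$\partial\lambda*Z$ by the moves $(\alpha_i,\lambda\cup\beta_i)$,
$i=p,\ldots,1$.

{\rm(b)} A shellable $n$-ball $Z\subset K$ is turned into the cone
$O*\partial Z$ with a new vertex $O$ by the moves $(O\cup\beta_i,\alpha_i)$,
$i=1,\ldots,p$. They are ascending if every interior simplex of $Z$ has at
least three vertices.

{\rm(c)} Let an $n$-ball $Z\subset K$ with an interior vertex $x$ have a
shelling over $\st x$ with all $|\beta_i|\ge2$. Then $K$ is an enlargement of
the triangulation in which $Z$ is replaced with $x*\partial Z$.
\end{theorem}

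{\it Proof}. In (a), take a ball given by (P2), with new interior vertices.
Subdivide it successively at the interior simplices all of whose vertices lie on
the boundary, until none is left. It stays shellable by
Theorem~\ref{th stellar}.

In all three cases consider the balls
\be
D_i=(\lambda*\partial Z_i)\;\cup\;
\bigl(\partial\lambda*(Q_{i+1}\cup\cdots\cup Q_p)\bigr),
\label{Di}
\ee
where $\lambda=O$ in (b) and $\lambda=x$ in~(c). The link of
$\lambda\cup\beta_i$ in $D_i$ is $\partial\alpha_i$. The simplex $\alpha_i$ is
interior to $Z_i$, so it does not belong to $D_i$. It does not belong to the
rest of the triangulation either: in (a) it contains a new vertex, and in (b)
and (c) it is interior to the $n$-ball~$Z$. Thus the move
$(\alpha_i,\lambda\cup\beta_i)$ can be made, and it turns $D_i$ into $D_{i-1}$.
Here $D_p=\lambda*\partial Z$, while $D_0$ is $\partial\lambda*Z$ in (a) and
$Z$ in the other two cases. This gives (a) and (c), and reading the moves
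backwards gives~(b).

\section{Centered balls and channels}
\label{sec balls}

A {\em centered ball\/} is an $n$-ball $G$ with an interior vertex $x$ and a
shelling over $\st x$. We call it {\em tight\/} if all the new faces of the
shelling have at least two vertices. By Theorem~\ref{th cone}(c), a tight ball
is an enlargement of the cone over its boundary. The aim of this Section is to
make an arbitrary centered ball tight. The obstacles are the vertices that
first appear outside $\st x$, and we shall join each of them to $x$ by a thin
tube.

An enlargement of $G$ is called {\em admissible\/} if in each of its moves
$(\sigma,\tau)$ the simplex $\tau$ is interior, and $\sigma$ contains $x$ or a
vertex not in~$G$. The boundary is then unchanged. The stars of $x$ and of the
added vertices lie inside the ball, so the same moves can be made in any larger
ball or triangulation containing $G$, provided that the added vertices are
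given new names.

We shall use the following observation twice. Let $G_j$ be the union of $\st x$
and the first $j$ facets of the shelling of $G$, and replace $G_j$ with a
centered admissible enlargement of it. Then the remaining facets of $G$
continue its shelling, {\em with the same new faces as before}. Indeed, their
faces contain neither $x$ nor an added vertex, and are not interior to~$G_j$.

Let $F$ be a facet of $\partial G$. A {\em channel\/} issuing from $F$ is a
sequence of facets $R_1,\ldots,R_s$ of $G$ of the form
\be
R_i=F_{i-1}\cup z_i,\qquad F_0=F,\qquad
F_i=R_i-y_i \quad (y_i\in F_{i-1},\ i<s),
\label{channel}
\ee
where $z_1,\ldots,z_s$ are distinct vertices not in $F$, $z_s=x$, and
$R_1,\ldots,R_{s-1}$ occur in the shelling in the reverse order. The union $B$
of the $R_i$ is a ball, since each facet is attached to the preceding ones along
a single $(n-1)$-simplex. Its only interior simplices are the $R_i$ and
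$F_1,\ldots,F_{s-1}$. The facets of $\partial B$ are $F$ and the simplices
$R_i-u$, where $u\in F_{i-1}-y_i$ for $i<s$, and $u\in F_{s-1}$ for $i=s$.

\begin{theorem}
\label{th tube}
Let $B$ be the union of a channel in a tight ball $G$. Replace $B$ with
$O*\partial B$, where $O$ is a new vertex. The result is an admissible
enlargement of $G$, and it is tight for a shelling in which the facets
$O\cup(R_i-u)$ take the place of $R_i$, and $O\cup F$ is the last facet.
\end{theorem}

{\it Proof}. By Theorem~\ref{th cone}(b), the replacement is made by the moves
$(O,R_1)$ and $(O\cup z_i,F_{i-1})$, $i=2,\ldots,s$. They are ascending because
$n\ge3$. The facets $O\cup(R_s-u)$ belong to the new star of~$x$.

Let $i<s$, and let $\beta$ be the new face of $R_i$. The simplex $F_i$ lies in
the earlier facet $R_{i+1}$, while $F_{i-1}$ lies in no earlier facet. Hence
$y_i\in\beta$ and $z_i\notin\beta$. List the facets $O\cup(R_i-u)$ so that
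those with $u\in\beta-y_i$ come first, and let $U$ be the set of vertices
listed before~$u$.

Consider the union of all the facets that precede this block. Its simplices not
containing $O$ are the same as those that preceded $R_i$, except for
$R_{i+1},\ldots,R_s$ and $F_i,\ldots,F_{s-1}$. Its simplices containing $O$ are
the cones over the simplices of $\partial(R_{i+1}\cup\cdots\cup R_s)$ other
than~$F_i$. The vertex $y_i$ does not occur in $R_{i+1},\ldots,R_s$. Therefore,
for $\gamma\subset R_i-u$, the simplex $\gamma$ is absent from this union
exactly when $\gamma\supset\beta$, and $O\cup\gamma$ is absent exactly when
$y_i\in\gamma$. To be absent also from the preceding facets of the block, a
face must contain~$U$. So the new face of $O\cup(R_i-u)$ is
\be
O\cup y_i\cup U \quad\hbox{if } u\in\beta-y_i,
\qquad\qquad \beta\cup U \quad\hbox{otherwise}.
\label{newfaces}
\ee
In both cases it has at least two vertices. The facets outside the channel keep
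their new faces, since none of their faces is deleted. The last facet
$O\cup F$ meets the others in $O*\partial F$, so its new face is~$F$. The
theorem is proven.

\medskip

A path of facets going down the shelling from $F$ to $x$ need not be a channel,
because it may return to a vertex it has left. Tubes allow us to avoid the old
vertices altogether.

\begin{theorem}
\label{th channel}
Let $G$ be a tight ball and $F$ a facet of $\partial G$. Then $G$ has a tight
admissible enlargement with a channel issuing from $F$ in which none of
$z_1,\ldots,z_{s-1}$ is a vertex of~$G$.
\end{theorem}

{\it Proof}. We use induction on the number of facets outside $\st x$. Let
$R_1=F\cup z_1$ be the facet of $G$ containing~$F$. If $z_1=x$, it is a channel
by itself. Otherwise $R_1$ is, say, the $j$th facet of the shelling. Choose a
vertex $y_1$ of its new face. Then $F_1=R_1-y_1$ is a facet of
$\partial G_{j-1}$. Since $F$ is not in $G_{j-1}$, we have $y_1\in F$.

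Apply the inductive hypothesis to $G_{j-1}$ and $F_1$, and attach the remaining
facets of $G$ again. We get a tight admissible enlargement of $G$ with a
channel $R_1,R_2,\ldots,R_s$ issuing from $F$, in which $z_2,\ldots,z_{s-1}$
are not vertices of~$G$. It remains to bypass~$z_1$.

Apply Theorem~\ref{th tube} to this channel. Define vertices $u_i\in F_i$,
$0\le i<s$, by
\be
u_0=y_1,\qquad
u_i=\begin{cases} z_i&\hbox{if } u_{i-1}=y_i,\\
u_{i-1}&\hbox{otherwise},\end{cases}
\label{ui}
\ee
and put $E_i=F_i-u_i$. If $u_{i-1}=y_i$, then $E_i=E_{i-1}$, and we skip the
index~$i$. For every other $i$, including $i=s$, the simplex
$$
O\cup(R_i-u_{i-1})=(O\cup E_{i-1})\cup z_i
$$
is a facet of the new ball. For $i<s$, removing $y_i$ from it leaves
$O\cup E_i$. These facets, preceded by $O\cup F$, occur in the new shelling in
the reverse order and form a channel issuing from~$F$. Its successive vertices
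are $O$ and the $z_i$ that were not skipped, and $z_1$ was skipped. The theorem
is proven.

\begin{theorem}
\label{th tight}
Every centered ball has a tight admissible enlargement.
\end{theorem}

{\it Proof}. We again use induction on the number of facets outside $\st x$.
If there are none, the ball is tight. Otherwise let $Q$ be the last facet of
the shelling and $\beta$ its new face. By the inductive hypothesis we may
assume that the union $G'$ of the other facets is tight. If $|\beta|\ge2$, we
are done.

Suppose that $\beta$ is a vertex~$v$. Then $v\notin G'$ and $Q=v\cup F$, where
$F$ is a facet of $\partial G'$. By Theorem~\ref{th channel}, we may assume that
$G'$ has a channel issuing from $F$ in which $z_1,\ldots,z_{s-1}$ are added
vertices. None of the $z_i$ is joined to $v$, so we can make the admissible
moves
$$
(v\cup z_i,\,F_{i-1}),\qquad i=1,\ldots,s.
$$
They turn $G'\cup Q$ into the ball that Theorem~\ref{th tube} produces from
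$G'$, with $v$ in the place of $O$ and without the last facet $O\cup F$. This
ball is tight. The theorem is proven.

\section{The global case: one move against a sequence of moves}
\label{sec global}

Two ascending moves with overlapping clusters do not commute, and exchanging
them one pair at a time produces further moves that must be exchanged in their
turn. We avoid this by repeating a whole sequence of moves at once, with the
star of one vertex replaced by a centered ball. The ball becomes more
complicated at each step, and Theorem~\ref{th tight} is applied only at the
end.

\begin{theorem}
\label{th strip}
Let $K\le X$, and let $K'$ be obtained from $K$ by a move $(\sigma,\tau)$ with
$|\sigma|\le2$ and $\sigma\notin X$. Then there is a triangulation $X'$ such
that $X\le X'$ and $K'\le X'$. Moreover, an edge of $X'$ whose ends are both
among the vertices of $X$ and $K'$ is an edge of $X$ or of~$K'$.
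\end{theorem}

{\it Proof}. Let $K=X_0,X_1,\ldots,X_N=X$ be a sequence of ascending moves.
They delete no vertices or edges, so $\sigma$ belongs to none of the~$X_t$.
Fix a vertex $x\in\tau$. The vertices belonging to neither $X$ nor $K'$ will be
called {\em auxiliary}. We construct centered balls $G_t$ with center $x$,
whose boundary is the link of $x$ in $X_t$, such that
\be
\begin{array}{c}
\hbox{every interior simplex of $G_t$ contains $x$,}\\
\hbox{or an auxiliary vertex, or the simplex $\sigma$.}
\end{array}
\label{interior}
\ee
It follows from (\ref{interior}) that a simplex of any $X_s\setminus x$ is
never interior to~$G_t$. In particular,
\be
T_t=(X_t\setminus x)\cup G_t
\label{Tt}
\ee
is a triangulation. We shall have $T_0=K'$ and $T_t\le T_{t+1}$.

Let $G_0$ be the ball into which the move $(\sigma,\tau)$ turns the star
of~$x$. It consists of the new star of $x$ and the single facet
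$(\tau-x)\cup\sigma$, whose new face is $\tau-x$. It satisfies
(\ref{interior}).

Suppose that $G=G_t$ is constructed, and let $(\sigma',\tau')$ be the move from
$X_t$ to $X_{t+1}$. If $x\notin\sigma'\cup\tau'$, then neither $\sigma'$ nor
$\tau'$ belongs to~$G$. We make the same move in $T_t$ and put $G_{t+1}=G$.

Now let $x\in\sigma'\cup\tau'$. Put
$$
\rho=\tau'-x,\qquad \kappa=\sigma'-x,
$$
where one of the two removals is of course vacuous. Then $|\rho|\ge2$,
$\kappa\ne\varnothing$ and $|\rho|+|\kappa|=n+1$. The link of $\rho$ in
$\partial G$ is $\partial\kappa$, and the move changes the link of $x$ by
replacing $\rho*\partial\kappa$ with $\partial\rho*\kappa$. The simplex
$\kappa$ is not in $\partial G$. Being a simplex of $X_{t+1}\setminus x$, it is
not interior to $G$ either. So $\kappa\notin G$. Let $H$ be the link of $\rho$
in~$G$; it is a ball with boundary $\partial\kappa$. We proceed in three steps.

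{\em First, we make $H$ shellable}. If $|\kappa|=1$, then $H$ is a point. Let
$|\kappa|\ge2$. If $\lambda=\rho\cup x$ is a simplex of $G$, apply
Theorem~\ref{th cone}(a) to it. The moves are ascending since $|\lambda|\ge3$,
and all the simplices they create contain auxiliary vertices. The star
of~$\lambda$ is replaced with $(x*\partial\rho*Z)\cup(\rho*Z)$. The resulting
ball, still denoted $G$, is centered: after the new star of $x$, list the
facets $\rho\cup Q_i$ of $\rho*Z$, whose new faces are $\rho\cup\beta_i$, and
then the facets of the old shelling. So we may assume that $\rho\notin\st x$.
Then the facets of $G$ containing $\rho$, taken in the order of the shelling,
give a shelling of~$H$: a facet with new face $\beta$ gives one with new face
$\beta-\rho$.

{\em Second, we replace the shellable ball $\rho*H$ with the cone over its
boundary}, that is, with
\be
(O*\rho*\partial\kappa)\;\cup\;(O*\partial\rho*H),
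\label{coned}
\ee
where $O$ is auxiliary. Every interior simplex of $\rho*H$ strictly contains
$\rho$, so by Theorem~\ref{th cone}(b) this takes only ascending moves.

{\em Third, we make the move $(\sigma',\tau')$ with $O$ in the place of~$x$}.
If $x\in\tau'$, this is the move $(\kappa,\rho\cup O)$. It is possible because
the link of $\rho\cup O$ is $\partial\kappa$, and $\kappa$ is in neither $X_t$
nor~$G$. If $x\in\sigma'$, it is the move $(\kappa\cup O,\rho)$. It is possible
because the link of $\rho$ is now
$(O*\partial\kappa)\cup\kappa=\partial(\kappa\cup O)$, and $\kappa\cup O$ is
not a simplex, since $\kappa\notin G$. In both cases the move is ascending.

In both cases $X_t\setminus x$ has become $X_{t+1}\setminus x$, and the part
$\rho*H$ of $G$ has become $O*\partial\rho*(H\cup\kappa)$. In other words, the
result has the form (\ref{Tt}), with
\be
G_{t+1}=\bigl(G\cup(\rho*\kappa)\bigr)^{\rho}.
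\label{Gnext}
\ee
The ball $G\cup(\rho*\kappa)$ is centered, its last facet having new
face~$\kappa$. By Theorem~\ref{th stellar}, $G_{t+1}$ is centered too. The
simplices that become interior when $\rho*\kappa$ is attached all contain
$\rho$, and they disappear in the subdivision. Hence an interior simplex of
$G_{t+1}$ either contains $O$ or was interior to $G$, and (\ref{interior}) is
preserved. This completes the construction of the balls~$G_t$.

Let $G^+$ be a tight admissible enlargement of $G_N$, given by
Theorem~\ref{th tight}, and put
$$
X'=(X\setminus x)\cup G^+ .
$$
Then $K'=T_0\le T_N\le X'$. On the other hand, $X\le X'$ by
Theorem~\ref{th cone}(c).

Finally, every edge created on the way from $K'$ to $X'$ is an edge of $X$, or
contains an auxiliary vertex, or contains~$x$. A vertex of $X$ joined to $x$ in
$X'$ lies in $\partial G^+$, by (\ref{interior}), and so is joined to $x$
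in~$X$. The only possible vertex of $K'$ that is not in $X$ is $\sigma$, when
$|\sigma|=1$, and it is joined to $x$ in~$K'$. The theorem is proven.

\section{The common enlargement and invariants of moves $3\to3$}
\label{sec main}

Theorem~\ref{th strip} requires that the edge to be created is not already
present in~$X$. We meet this requirement by a suitable choice of the initial
sequence of moves.

\begin{theorem}
\label{th fresh}
Two PL homeomorphic triangulations are joined, up to isomorphism, by a sequence
of moves $K_0,\ldots,K_N$ with the following property. If the move from $K_t$
to $K_{t+1}$ is $(\sigma,\tau)$ with $|\sigma|\le2$, then $\sigma$ belongs to
none of $K_0,\ldots,K_t$.
\end{theorem}

{\it Proof}. Take a sequence given by (P1), and give every added vertex a name
not used before. Just before each of its moves whose $\sigma$ is an edge $ab$,
insert the following moves. Replace the star $a*\partial Z$ with a ball $Z$ by
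Theorem~\ref{th cone}(a). Then replace $Z$ with $a'*\partial Z$ by
Theorem~\ref{th cone}(b), where $a'$ is new. The net effect is to rename $a$
as $a'$, and we use the new name in the rest of the sequence.

The inserted moves have the required property. In the first group,
$\sigma=\alpha_i$ contains an interior vertex of $Z$, and it belongs to none of
the preceding balls $D_j$, $j\ge i$, in (\ref{Di}). In the second group,
$\sigma=a'\cup\beta_i$ appears for the first time, since
$\beta_i\notin Z_{i-1}$. The vertex $b$ was not joined to $a$, so it is not
in~$Z$. Hence the edge $a'b$, created next, has not occurred before.

\medskip

We can now prove our main result.

\begin{theorem}
\label{th main}
Two triangulations of dimension $n\ge3$ are PL homeomorphic if and only if they
have isomorphic enlargements. In particular, any two triangulations of a closed
PL four-manifold can be made isomorphic by moves $1\to5$, $2\to4$ and $3\to3$.
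\end{theorem}

{\it Proof}. Moves preserve the PL type, which gives one direction. For the
other, take the sequence of Theorem~\ref{th fresh}, and call the vertices
occurring in it {\em original}. We construct triangulations $X_t$ such that
$K_0\le X_t$ and $K_t\le X_t$, and such that every vertex or edge of $X_t$
consisting of original vertices belongs to some $K_s$ with $s\le t$. We start
with $X_0=K_0$.

Let $(\sigma,\tau)$ be the move from $K_t$ to $K_{t+1}$. If $|\sigma|\ge3$, the
inverse move is ascending. Then $K_{t+1}\le K_t\le X_t$, and we put
$X_{t+1}=X_t$. If $|\sigma|\le2$, then $\sigma\notin X_t$, by
Theorem~\ref{th fresh} and the last property of~$X_t$. We apply
Theorem~\ref{th strip} to $K_t\le X_t$, choosing the auxiliary vertices to be
different from all original ones, and put $X_{t+1}=X'$. The last statement of
that theorem shows that the property of the edges is preserved.

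The triangulation $X_N$ is an enlargement of both $K_0$ and $K_N$. The theorem
is proven.

\medskip

Let now $n=4$, and consider triangulations up to isomorphism and moves $3\to3$.
The relation $\le$ induces a partial order on these classes, because the moves
$1\to5$ and $2\to4$ increase the number of 4-simplices. Theorem~\ref{th main}
says that the classes belonging to one PL manifold form a {\em directed\/} set.
This allows one to pass from an invariant of moves $3\to3$ to a manifold
invariant under weaker conditions than invariance under the other moves.

\begin{theorem}
\label{th inv}
Let $K$ be a triangulation of a closed PL four-manifold~$M$, and let $I$ be a
real function of triangulations, invariant under isomorphisms and moves
$3\to3$.

{\rm(a)} There is a chain $K=K^{(0)}\le K^{(1)}\le\cdots$ such that every
triangulation of $M$ has an enlargement isomorphic to some~$K^{(j)}$.

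{\rm(b)} If $I$ does not decrease under moves $1\to5$ and $2\to4$, then the
supremum of $I$ over the enlargements of $K$ equals its supremum over all
triangulations of $M$, and so depends only on~$M$.

{\rm(c)} If $K'$ is another triangulation of $M$, and $I$ is constant on the
enlargements of $K$ and constant on the enlargements of $K'$, then
$I(K)=I(K')$.
\end{theorem}

{\it Proof}. There are countably many isomorphism classes of triangulations
of~$M$. Enumerate them, and let $K^{(j)}$ be an enlargement of $K^{(j-1)}$
isomorphic to an enlargement of the $j$th one. This proves (a), and (b) follows
from~(a). For (c), evaluate $I$ on a common enlargement of $K$ and~$K'$.

\section{Discussion}
\label{sec discussion}

Theorem~\ref{th main} gives the moves $3\to3$ a definite role in
four-dimensional topology. They are the only reversible moves one needs. The
other two kinds are used in one direction only, and a PL four-manifold is the
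same thing as a maximal directed set of classes modulo moves $3\to3$. For
algebraic constructions like those of \cite{I,II,III}, this means that only
the $3\to3$ relation has to be an exact identity. It is enough to have
inequalities for the moves $2\to4$ and $1\to5$, or to have equalities only
after the triangulation has been sufficiently enlarged. We do not construct any
new invariant here.

The proof is effective once a sequence of Pachner moves is given. No recursive
function of the sizes of two four-dimensional triangulations bounds the size of
their smallest common enlargement. Such a bound would solve the homeomorphism
problem for PL four-manifolds, which is unsolvable by Markov's
theorem~\cite{markov}.

Two stronger statements remain unproved. First, in our sequences the moves
$3\to3$ are interspersed with the moves $1\to5$ and $2\to4$. We do not know
whether they can all be made last, so that two triangulations become related by
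moves $3\to3$ alone after moves $1\to5$ and $2\to4$. This would be the exact
counterpart of Coward's theorem~\cite{coward}. Second, for $n\ge5$ one may hope
for a common enlargement by the moves with $|\sigma|\le|\tau|$, which do not
decrease the number of $n$-simplices. For $n=3$ and $n=4$ these are precisely
our ascending moves, but in higher dimensions they form a smaller class. The
main missing ingredient is an analogue of Theorem~\ref{th tight} in which the
new faces of all dimensions below the middle one are removed, and not only the
vertices.

\end{document}
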